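\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Leonard duality from the spectrum alone]
{Exactly solvable rational Jacobi matrices: generalized Leonard duality from the spectrum alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite families of orthogonal polynomials whose recurrence coefficients are rational functions of the degree $n$ and the size $N$, regular at the two ends, and whose grid is given in closed form. No difference equation, positivity, symmetry or bound on the growth is assumed. We prove that every such family is a Darboux transform of the Krawtchouk, dual Hahn, Hahn or Racah family. Bounded coefficients that are rational in $q^n$ and $q^N$ lead in the same way to the $q$-Racah family. In both cases the polynomials satisfy a difference equation of order independent of $N$, so that the Jacobi matrix belongs to a generalized Leonard pair. The theorem also applies to recurrence relations with an alternating diagonal, such as that of the dual $-1$ Hahn polynomials.
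\end{abstract}

\maketitle

\section{Introduction}

Every finite family of the Askey scheme \cite{KLS} has a recurrence relation
\begin{equation}\label{rec}
P_{n+1}(x)+b_nP_n(x)+u_nP_{n-1}(x)=xP_n(x),\qquad n=0,1,\dots,N,
\end{equation}
with explicit coefficients. It also has an explicit grid $x_0,\dots,x_N$, formed by the zeros of $P_{N+1}(x)=\det(x-J_N)$, where $J_N$ is the Jacobi matrix of \eqref{rec}. On this grid the polynomials satisfy an equation
\begin{equation}\label{dual}
\sum_{|s'-s|\le K}c_{ss'}P_n(x_{s'})=\lambda_nP_n(x_s)
\end{equation}
with $K=1$. By Leonard's theorem \cite{Leo,BI,Ter}, this duality characterizes the $q$-Racah polynomials and certain of their limits.

Tsujimoto, Vinet and Zhedanov \cite{TVZ} found that the dual $-1$ Hahn polynomials have explicit coefficients and an explicit grid, but need $K=2$. The same holds for the complementary Bannai--Ito polynomials \cite{GVZ}. Darboux transformations produce examples with larger $K$ \cite{GY,HI,DI}. Explicit families thus keep turning out to satisfy some equation \eqref{dual}. The characterization theorems do not explain this: from Leonard's theorem to the recent solution of the Bochner--Krall problem \cite{CS}, they take a dual eigenvalue equation as their hypothesis.

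The search for tridiagonal matrices with explicit eigenvalues goes back to Sylvester and Kac; see \cite{TT}. Askey \cite{Ask} and Holtz \cite{Hol} evaluated the determinants attached to the Askey scheme. Further examples were obtained by doubling \cite{OV}, from differential operators \cite{DT}, and in the study of perfect state transfer \cite{VZ}. We know of no published result that says whether all such matrices are related to the classical ones.

The purpose of this paper is to show that they are, and to deduce \eqref{dual} from the formula for the grid.

Let $z_n=n$ (the \emph{rational case}) or $z_n=q^n$, where $q\in\CC^\times$ is not a root of unity (the \emph{trigonometric case}). Put $t=z_N$. A \emph{family} is given by $b_n=b(z_n,t)$ and $u_n=u(z_n,t)$, where $b,u\in\CC(z,t)$ satisfy two conditions.
\begin{itemize}
\item[(F1)] As rational functions of $z$ over $\CC(t)$, $b$ and $u$ have no poles at the points $z_j$ and $z_{N+j}$, $j\in\ZZ$, and $u$ vanishes at $z_0$ and $z_{N+1}$.
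\item[(F2)] For all large $N$ in an arithmetic progression, the denominators of $b$ and $u$ do not vanish at $(z_n,z_N)$ for $0\le n\le N$, the product $u_1\cdots u_N$ is nonzero, and $J_N$ has simple spectrum.
\end{itemize}
The spectrum is \emph{in closed form} if, for these $N$,
\begin{equation}\label{closed}
\det(x-J_N)=\prod_{i}\ \prod_{s=0}^{r_iN+r_i'}\bigl(x-E_i(z_s,z_N)\bigr).
\end{equation}
Here the $E_i$ are finitely many polynomials of any degree (Laurent polynomials in the trigonometric case), and $r_i\ge0$ and $r_i'$ are rational numbers. This allows bi-lattices and isolated additional eigenvalues.

Let $T$ be the shift $n\mapsto n+1$ and $J=T+b+uT^{-1}$. We call $J$ a \emph{Darboux transform} of $J^0$ if
\begin{equation}\label{darb}
JW=W(\alpha J^0+\beta),\qquad \alpha\ne0,
\end{equation}
for a nonzero difference operator $W$ of finite order with coefficients rational in $z$. All constants may depend algebraically on $t$.

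\begin{theorem}\label{t1}
If a rational family has its spectrum in closed form, then $J$ is a Darboux transform of the recurrence operator of the Krawtchouk, dual Hahn, Hahn or Racah polynomials.
\end{theorem}

\begin{theorem}\label{t2}
Consider a trigonometric family with $b$ and $u$ finite at $z=0$ and $z=\infty$. Suppose that its spectrum is in closed form or, more generally, that the coefficients of all the polynomials $\det(x-J_N)$ lie in one finitely generated ring. Then $J$ is a Darboux transform of a $q$-Racah operator \eqref{qR}, possibly with $q$ replaced by a power of $q$.
\end{theorem}

\begin{theorem}\label{t3}
Under the hypotheses of Theorem \ref{t1} or \ref{t2} there is a constant $K$ with the following properties for all large $N$ in the progression. The grid lies on at most $K$ lattices, which are linear, quadratic, $q$-linear or $q$-quadratic. After a suitable ordering of the grid, \eqref{dual} holds with $\lambda_n=\lambda(z_n)$, where $\lambda$ is a nonconstant (Laurent) polynomial of degree at most $K$.
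\end{theorem}

Nontrivial transforms do occur. For instance, the Christoffel transforms that delete a few points of the Krawtchouk grid have rational recurrence coefficients \cite{DI}. We do not treat unbounded trigonometric coefficients or poles that violate (F1). Among coefficients that depend on $n$ modulo an integer, we treat only those of Section \ref{s7}.

Section \ref{s2} recalls the classical operators. In Section \ref{s3} we show that a pole of $J$ is either apparent or forces a reflection symmetry. In Section \ref{s4} we show that \eqref{closed} restricts the growth of $b$ and $u$ to that of the classical families. Theorem \ref{t3} is proved in Section \ref{s5}, and Theorems \ref{t1} and \ref{t2} in Section \ref{s6}.

Several ideas are borrowed. The route from trivial monodromy to ad-conditions and Darboux transformations is that of Duistermaat--Gr\"unbaum \cite{DG} and Oblomkov \cite{Obl} for differential operators. Apparent singularities and the $p$-curvature of recurrences are studied in \cite{ABH,ZH}, and symmetric difference equations in \cite{GY,HI,Rai}. Lemma \ref{local} contains a form of Serret's theorem on continued fractions \cite{Sch}. Lemma \ref{hodge} is a variant of Manin's theorem of the kernel \cite{Man}. The auxiliary polynomial in Section \ref{s4} is the usual one in algebraicity proofs \cite{Bos}.

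\section{Classical recurrence operators}\label{s2}

Let $\kk$ be an algebraic closure of $\CC(t)$. We regard $J$ as an element of $\kk(z)[T^{\pm1}]$. Up to a translation or rescaling of $z$ and an affine change of $x$, the classical operators \cite{KLS} have
\[
b=A+C,\qquad u=C\cdot T^{-1}A .
\]
For the Krawtchouk polynomials $A$ and $C$ are linear with different leading coefficients. For the dual Hahn polynomials they are quadratic with equal leading coefficients. For the Hahn ($d=1$) and Racah ($d=2$) polynomials,
\begin{equation}\label{R}
A(z)=\kappa\,\frac{\prod_{i=1}^{d+2}(z+a_i)}{z(z+\frac12)},\qquad C(z)=A(-z).
\end{equation}
For the $q$-Racah polynomials and their bounded limits,
\begin{equation}\label{qR}
A(z)=\frac{P(z)}{(1-z^2)(1-qz^2)},\qquad C(z)=A(1/z),\qquad \deg P\le4 .
\end{equation}

We call $J$ \emph{tame} in the following three cases, which include all these operators.
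\begin{itemize}
\item[(T0)] Trigonometric case, with $b$ and $u$ finite at $0$ and $\infty$.
\item[(T1)] Rational case, with $b=\mathsf bz+O(1)$, $u=\mathsf uz^2+O(z)$, $\mathsf u\neq0$ and $\mathsf b^2\ne4\mathsf u$.
\item[(T2)] Rational case, with $u=\kappa^2(z^4+\upsilon z^3)+O(z^2)$ and $b=\kappa(2z^2+(\upsilon+2)z)+O(1)$, $\kappa\ne0$.
\end{itemize}

Let $\KK$ be an algebraic closure of $\kk(x)$. Put $w=z$ in case (T0) and $w=1/z$ otherwise. If $\mathbf e$ is a symbol with $T\mathbf e=\theta\mathbf e$, then $J\mathbf e=(\theta+b+u/T^{-1}\theta)\mathbf e$. For the following choices of $\theta$, this factor has a finite value at $w=0$:
\[
\begin{array}{lll}
\text{(T0)}&\theta=\rho\ \text{ or }\ \theta=Tu/\rho,&\text{value }\rho+b(0)+u(0)/\rho;\\[2pt]
\text{(T1)}&\theta=\rho(z+\alpha),\ \ \rho^2+\mathsf b\rho+\mathsf u=0,&\text{value }(\rho-\mathsf u/\rho)\alpha+\text{const};\\[2pt]
\text{(T2)}&\theta=-\kappa(z^2+\alpha z),&\text{value }x_*-\kappa(\alpha-\alpha_0)^2 .
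\end{array}
\]
Here $x_*\in\kk$ and $\alpha_0=(\upsilon+3)/2$. Multiplying $\mathbf e$ by $w^j$ replaces $\rho$ by $q^{\pm j}\rho$ in (T0), and $\alpha$ by $\alpha-j$ in the other cases. Hence $J$ is triangular on $\mathbf e\,\KK((w))$.

Setting the value equal to $x$, we obtain two formal solutions $f\in\mathbf e(1+w\KK[[w]])$ of $Jf=xf$, with different ratios $Tf/f$. In the three cases the diagonal entries of $J$ are
\begin{equation}\label{latt}
x^{(j)}=q^j\rho+b(0)+q^{-j}u(0)/\rho,\qquad x+j\sqrt{\mathsf b^2-4\mathsf u},\qquad x_*-\kappa(\sigma+j)^2 ,
\end{equation}
where $j\in\ZZ$, $\sigma=\alpha-\alpha_0$ and $x^{(0)}=x$. In case (T0) the same construction applies at $z=\infty$.

\section{Poles of the recurrence coefficients}\label{s3}

An \emph{orbit} is a set $a+\ZZ$ or $aq^{\ZZ}$, with $a\in\kk$ or $a\in\kk^\times$. Let $\OO=\kk[[\ve]]$. For a rational function $f$, let $f_j$ be its expansion at $z=a+j+\ve$ or $z=aq^je^{\ve}$. In this notation \emph{integral} means having no pole in $\ve$.

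Choose a \emph{window} $[l,r]$, $l<r$, such that $b_j\in\OO$ and $u_j\in\OO^\times$ for $j\le l$ and for $j\ge r$. Put
\[
M=\begin{pmatrix}x-b_r&-u_r\\1&0\end{pmatrix}\cdots\begin{pmatrix}x-b_l&-u_l\\1&0\end{pmatrix},
\qquad v=\ord\det M=\ord(u_l\cdots u_r).
\]
Define $h_j$ by $h_r=1$ and $h_j=u_jh_{j-1}$. The continued fractions
\[
m_-=\cfrac1{x-b_{l-1}-\cfrac{u_{l-1}}{x-b_{l-2}-\cdots}},\qquad
m_+=\cfrac1{x-b_{r+1}-\cfrac{u_{r+2}}{x-b_{r+2}-\cdots}}
\]
lie in $\OO[[1/x]]$. Their reductions modulo $\ve$ are not rational in $x$, since the fractions do not terminate.

Let $\psi$ and $\varphi$ be the solutions of the recurrence with $\psi_l=1$, $\psi_{l-1}=m_-$ and $\varphi_r=1$, $\varphi_{r+1}=u_{r+1}m_+$. The degree of $\psi_j$ in $x$ is $j-l$, and that of $\varphi_j$ is $r-j$ for $j\ge r$. Their Casoratian is the monic series
\[
\Theta=\psi_{r+1}-u_{r+1}m_+\psi_r=(1,\,-u_{r+1}m_+)\,M\binom1{m_-}.
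\]
Whether $\Theta$ is integral does not depend on the window.

\begin{lemma}\label{conf}
If the coefficients of all the polynomials $\det(x-J_N)$ lie in a finitely generated ring $\Lambda\subset\CC$, then $\Theta$ is integral on every orbit.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ represent the orbits that contain poles. Divide each $\Theta_i$ by its leading power of $x$. Its coefficients are rational functions of $z$, expanded at $a_i$. Let $\mu_i\ge0$ be the largest order of their poles at $a_i$, and $j_i$ the first index at which this order occurs. Suppose that $\mu_1>0$. Let $m$ be the difference of the progression, and fix $L>(m+3)\sum j_i$.

Enlarge $\Lambda$ so that it contains $q^{\pm1}$ and the coefficients of $b$ and $u$. Choose a finitely generated ring $R\subset\kk$, flat over $\Lambda[t]$, that contains the $a_i$ and in which the following are units:
\begin{itemize}
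\item the leading coefficients in $z$ of the denominators of $b$ and $u$;
\item the leading Laurent coefficient of the $j_i$-th coefficient of $\Theta_i$;
\item all nonzero differences between points that are at most $2L$ steps away from $z_0$, from $z_N$, or from one of these windows.
\end{itemize}

There is a homomorphism $R\to\overline{\mathbb Q}$ that sends $t$ to some $z_{N_0}$ with $N_0$ in the progression, and under which $q$ does not become a root of unity. Infinitely many primes divide one of the resulting numbers $z_n-a_1$. For $z_n=q^n$ this follows from the finiteness theorem for the $S$-unit equation. So there are maximal ideals $\mathfrak m\subset R$ that contain $t-z_{N_0}$ and some $z_n-a_1$, and modulo which the sequence $z_n$ has an arbitrarily large period $\ell$.

Choose $N_1\equiv N_0\pmod{m\ell}$ with $2\ell\le N_1<(m+2)\ell$. By flatness some prime $\mathfrak p\subset\mathfrak m$ lies over $(t-z_{N_1})$. Then $\Lambda\subset R/\mathfrak p$. Take a valuation $V$ of the fraction field of $R/\mathfrak p$ centred at $\mathfrak m$.

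Modulo $\mathfrak m$, each window occurs at most $m+3$ times among the sites $0,\dots,N_1$, and the first occurs at least once. The windows are separated from each other, and by (F1) from the ends, by stretches of at least $L$ sites with $V$-integral entries. Eliminate the stretches by Schur complements. Up to relative order $x^{-L}$, this writes $\det(x-J_{N_1})$ as the product of the determinants of the stretches and of one series $\Theta_i$ for each occurrence of a window.

Each such $\Theta_i$ is evaluated at a point $z_n$ with $0<V(z_n-a_i)<\infty$, by (F2). Among its first $L$ coefficients the least valuation is $-\mu_iV(z_n-a_i)$, and it is first attained at the index $j_i$. The sum of these indices is less than $L$. By Gauss's lemma, the coefficient of the product at that sum has negative valuation. But it belongs to $\Lambda$.
\end{proof}

A \emph{reflection} is a map $z\mapsto z^*$ with $z+z^*$ constant (rational case) or $zz^*$ constant (trigonometric case). We write $f^*(z)=f(z^*)$.

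\begin{lemma}\label{local}
If $\Theta$ is integral, then the orbit is of one of two kinds.
\begin{itemize}
\item[(i)] It is \emph{transparent}: $M$ is integral, and so $v\ge0$.
\item[(ii)] It is a \emph{mirror}: $\ve M\in GL_2(\OO[x])$, and so $v=-2$. Moreover $b^*=b$ and $u^*=Tu$ for a reflection that acts on the orbit by $(j,\ve)\mapsto(c-j,-\ve)$. For a large window with $l+r=c$, every solution $f$ that is integral for $j\le l$ satisfies
\begin{equation}\label{mirror}
\ve f_j\equiv\gamma_jf_{c-j}\pmod\ve,\qquad j\ge r .
\end{equation}
The constants $\gamma_j\in\kk^\times$ satisfy $\gamma_{j+1}\equiv u_{j+1}\gamma_j$ and $\gamma_j^2\equiv-\ve^2h_j/h_{c-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $M$ has a pole of order $\mu\ge1$. Let $M'$ be the reduction of $\ve^\mu M$, and denote other reductions by bars. If $M'$ had rank one, then $\overline{\ve^\mu\Theta}=0$ would make $\bar m_+$ or $\bar m_-$ rational. So $\det M'$ is a nonzero constant and $v=-2\mu$.

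Put $g_i=\overline{\ve^\mu\psi_i}$ for $i\ge r$. This sequence is a nonzero multiple of $\bar\varphi$, so $\deg g_{i+1}=\deg g_i-1$. Any two consecutive $g_i$ form a basis of the module $\kk[x]+\kk[x]\bar m_-$. So do any two consecutive $\bar\psi_j$ with $j\le l$.

For an element $g$ of this module, let $B(g)$ be the coefficient of $\bar m_-$. The determinant of two elements is the polynomial $[g,g']=gB(g')-g'B(g)$. The recurrence gives $\deg B(\bar\psi_j)=-\deg\bar\psi_j-1$ for $j<l$. The polynomials $B(g_i)$ also satisfy the recurrence, so their degrees eventually increase by one at each step. Since $[g_i,g_{i+1}]$ is a nonzero constant, $\deg B(g_i)=-\deg g_i-1$ for large $i$.

Define $c$ by $\deg g_i=\deg\bar\psi_{c-i}$. For large $i$ the polynomial $[g_i,\bar\psi_{c-i}]$ has negative degree, so it vanishes. Both elements belong to bases, and hence $g_i=\gamma_i\bar\psi_{c-i}$ with $\gamma_i\in\kk^\times$. Comparing the two recurrences gives
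\[
\bar b_i=\bar b_{c-i},\qquad \bar u_{i+1}=\bar u_{c-i},\qquad \gamma_{i+1}=\bar u_{i+1}\gamma_i
\]
for all large $i$. As $b$ and $u$ are rational, the reflection symmetry holds identically. Enlarge the window so that $l+r=c$. Since $1$ and $\bar m_-$ are independent over $\kk(x)$, the relation $\ve^\mu f_j\equiv\gamma_jf_{c-j}$ holds for every solution that is integral on the left.

It remains to prove that $\mu=1$. By symmetry $m_-(\ve)=m_+(-\ve)$. Now $\ve^\mu\Theta$ is a polynomial in $m_\pm$ over $\OO[x]$, congruent to $\gamma_{r+1}(m_--m_+)$ modulo $\ve$. If $\mu\ge2$, its term of order $\ve$ vanishes as well. Thus $m=m_+$ satisfies, at $\ve=0$,
\[
\partial_\ve m=\omega_0+\omega_1m+\omega_2m^2,\qquad \omega_i\in\kk[x].
\]
Let $p_n$ be the monic orthogonal polynomials with Stieltjes function $m$. Let $H_n=u_{r+2}\cdots u_{r+n+1}$ be their norms, and $\varrho_n=O(x^{-n-1})$ the fractional part of $p_nm$. For large $n$,
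\[
\partial_\ve\log H_n=[x^{-1}]\,\frac{p_n^2\,\partial_\ve m}{H_n}
=[x^{-1}]\,(\omega_1+2\omega_2m)\frac{p_n\varrho_n}{H_n}.
\]
The coefficients of $p_n\varrho_n/H_n$ are diagonal entries of powers of the Jacobi matrix. So the right side is, for large $n$, the value of one fixed rational function at the site $r+n+1$. It follows that $\partial_\ve\log u=(T-1)G$ for some $G\in\kk(z)$. The residues in $\ve$ of the right side sum to zero over the orbit. Those of the left side sum to $v=-2\mu$, a contradiction.

Finally $-\gamma_r\gamma_{r+1}=\det M'$ gives the formula for $\gamma_r^2$, and the formula for $\gamma_j^2$ follows by induction.
\end{proof}

Two different reflections compose to a translation or dilation that fixes $b$ and $u$. In the rational case this is impossible, because $u$ is not constant. In the trigonometric case it means that $b,u\in\kk(z^e)$ for some $e>1$. We then replace $z$ and $q$ by $z^e$ and $q^e$, with $e$ maximal.

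So all mirrors share one reflection, which we normalize to $z^*=-z$ or $z^*=1/z$. The mirrors are among the \emph{fixed orbits} $\ZZ$ and $\ZZ+\frac12$, or $\pm q^{\ZZ}$ and $\pm q^{\ZZ+1/2}$. By (F1), the orbits of the two ends have $v\ge1$.

\section{Reduction modulo $p$ and growth of the coefficients}\label{s4}

\begin{proposition}\label{tame}
A rational family with spectrum in closed form satisfies \textup{(T1)} or \textup{(T2)}.
\end{proposition}

By Lemmas \ref{conf} and \ref{local}, every orbit is transparent or a mirror. We speak of the \emph{mirror case} if there is at least one mirror. Let $e_0$ and $e_1=e_0+N+1$ be the two ends in the normalized coordinate $z$. In this section, windows are those of the orbits that contain poles. In the mirror case we choose them symmetrically.

The plan is to reduce the traces of $J_N^k$ modulo $p$, keeping $N$ transcendental. Formula \eqref{closed} then says that an abelian integral is a sum of logarithms, and this forces the integrand to have a residue.

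\subsection{Traces}
Let $\theta\in x+\kk(z)[[1/x]]$ solve
\begin{equation}\label{ric}
\theta+u/T^{-1}\theta=x-b ,
\end{equation}
and write $\partial_x\log\theta=\sum_kf_k(z)x^{-k-1}$. On each orbit $\theta_j=\psi_{j+1}/\psi_j$.

Outside the windows $\partial_x\log\psi_j$ is integral, except for $j\ge r$ on a mirror. There \eqref{mirror} shows that its coefficient of $x^{-k-1}$ has a pole of order at most $k/(2j-c)$. For each $k$ only finitely many poles remain. Hence there is a rational function $F_k$ with these polar parts such that $F_k(z+1)-F_k(z)=f_k(z)$. We normalize $F_k$ to have no constant term at infinity.

Since $u(e_0)=0$, we have $P_{N+1}=\theta(e_0)\cdots\theta(e_0+N)$. Therefore \eqref{closed} gives the identities
\begin{equation}\label{trace}
F_k(e_1)-F_k(e_0)=\sum_iB_{ik}(r_iN+r_i'+1)
\end{equation}
in $\kk$. Here $B_{ik}$ is the polynomial with $B_{ik}(s+1)-B_{ik}(s)=E_i(s,N)^k$ and $B_{ik}(0)=0$.

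Modulo $p$, an end may collide with a pole of $F_k$ on a mirror. To deal with this we let the end move. Let $\Pi$ be a monic polynomial whose zeros are the points $l,\dots,r+1$ of the windows, all of the same large even order. Replace $u$ by $u+\chi\Pi$, with $\chi$ an indeterminate.

Each $M$ changes only by a high power of $\ve$, and the symmetry is preserved. So transparency and \eqref{mirror} persist over $\OO[\chi]$. Indeed, the recurrence carries \eqref{mirror} from $j=r,r+1$ to all $j\ge r$, with $\gamma_j\equiv(u+\chi\Pi)_j\gamma_{j-1}$. We obtain functions $F_k(z;\chi)$, polynomial in $\chi$. Put $\chi(z)=-u(z)/\Pi(z)$. This substitution makes $\gamma_j$ vanish at the point under consideration, and so
\begin{equation}\label{nopole}
F_k(z;\chi(z))\ \text{has poles only at the zeros of }\Pi .
\end{equation}

\subsection{The period matrix modulo $p$}
Let $d$ be the largest degree in $s$ of an $E_i$ with $r_i>0$. All such $E_i$ are nonconstant in $s$, because the spectrum is simple. Choose a finitely generated ring $R\subset\kk$, smooth over $\ZZ$ and flat over $\ZZ[N]$, with the following properties:
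\begin{itemize}
\item it contains all the data above and the $d$-th roots of unity;
\item it contains $d$-th roots of the leading coefficients of the $E_i$;
\item all leading coefficients, and all nonzero differences between ends and zeros of $\Pi$, are units.
\end{itemize}

For infinitely many $p$, the ring $R$ has a maximal ideal with residue field $\mathbb F_p$. Let $\mathfrak P$ be a minimal prime over $p$ inside it. Then $R_{\mathfrak P}$ is a discrete valuation ring with uniformizer $p$. Moreover $p\equiv1\pmod d$, and $\mu=N^p-N$ is nonzero modulo $\mathfrak P$. From now on $p$ is one of these primes and is large. Rational functions are reduced by means of the Gauss valuation.

Let $\Delta$ and $U$ be the trace and the determinant of the product of $p$ consecutive transfer matrices of the deformed operator, modulo $\mathfrak P$. They are rational functions of $\nu=z^p-z$, of degree bounded independently of $p$. The series $Z=\prod_{j<p}T^j\theta$ is an eigenvalue of this product. With $S_k=\sum_{j<p}T^jf_k$ we therefore have
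\begin{equation}\label{gen}
\sum_kS_kx^{-k-1}=\partial_x\log Z=\frac{\partial_x\Delta}{\sqrt{\Delta^2-4U}} .
\end{equation}

\begin{lemma}\label{shape}
Without mirrors, $\Delta=h(\nu)$ and $U$ are polynomials. In the mirror case
\[
\Delta=h(\nu^2)+\frac{\eta}{\nu^2},\qquad U=\frac{\eta^2}{4\nu^4}+\frac{U_1(\nu^2)}{\nu^2},
\]
where $h$ and $U_1$ are polynomials and $\eta$ does not depend on $x$.
\end{lemma}

\begin{proof}
The windows remain disjoint modulo $\mathfrak P$. Near any point the cyclic product thus consists of integral matrices and at most two mirror matrices, which occur only at $\nu=0$. In the mirror case $\Delta$ and $U$ are even. With one mirror, $\Delta$ has at most a simple pole and so has none, while $U$ has at most a double pole.

Suppose there are two mirrors. The transfer matrix of a block $[i,j]$ is $\mathbf D\operatorname{diag}(1,-u_i)$, where $\mathbf D$ consists of the four continuants obtained by keeping or deleting each end site. Reflecting the block transposes $\mathbf D$. For a mirror window, \eqref{mirror} says that $\ve\mathbf D\equiv\gamma_r\mathbf E$ with $\mathbf E=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The two arcs between the mirrors are reflections of each other. So $\ve^2$ times the cyclic product reduces to a constant multiple of $\mathbf E\mathbf H\mathbf E\mathbf H^{\mathsf T}=-\det\mathbf H$, for some matrix $\mathbf H$. This is a scalar matrix, which gives the stated leading terms.
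\end{proof}

\begin{lemma}\label{pole}
There is $\delta>0$ such that $F_k(z;\chi)$ is $\mathfrak P$-integral for $k<\delta p$. For each fixed $K$, for large $p$ and for $k\le Kp$, the function $pF_k$ is $\mathfrak P$-integral. Its reduction is $-\int S_k\,d\nu$, taken without constant term.
\end{lemma}

\begin{proof}
Suppose that $p^iF_k$ has a nonzero reduction $\bar F$, with $i\ge1$. As $f_k$ is $\mathfrak P$-integral, $\bar F$ is shift invariant. It is thus a function of $\nu$, nonconstant by our normalization. Its pole at $\nu=\infty$ has order $O(k/p)$.

Its finite poles lie in the classes modulo $\mathbb F_p$ of the windows. Each such class contains a residue at distance at least $\delta_1p$ from all windows, for a fixed $\delta_1>0$. The poles of $F_k$ that reduce to this residue lie on mirrors. There are $O(1+k/p)$ of them, each of order $O(k/p)$.

So the degree of $\bar F$ in $\nu$ is less than $1$ if $k<\delta p$, which is impossible. It is bounded if $k\le Kp$, and then $d\bar F/d\nu\neq0$. Taylor's formula applied to $F_k(z+p)-F_k(z)=\sum_{j<p}T^jf_k$ gives
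\[
p^{i-1}S_k\equiv d\bar F/dz=-d\bar F/d\nu .
\]
Hence $i=1$. Since the degree is less than $p$, the derivative determines $\bar F$. If $F_k$ is $\mathfrak P$-integral, the same formula gives $S_k=0$.
\end{proof}

In particular $Z$ and $\Delta$ are $x^p(1+O(x^{-\delta p}))$.

\subsection{An abelian integral}
Put $g=\partial_xh$ and $X=h(0)$, and let $h_{[j]},g_{[j]}$ be the coefficients of $h$ and $g$. The form $\omega=\partial_x\Delta\,d\nu/\sqrt{\Delta^2-4U}$ lives on the curve $Y^2=\PP(\zeta)$, where
\[
\begin{array}{llll}
\zeta=\nu,&\PP=h^2-4U,&\omega=g\,d\zeta/Y&\text{without mirrors},\\[2pt]
\zeta=\nu^2,&\PP=\zeta h^2+2\eta h-4U_1,&\omega=g\,d\zeta/2Y&\text{in the mirror case.}
\end{array}
\]

This form has no pole over a finite value of $\zeta$. Indeed, let $\zeta_0$ be a root of $\PP$ of multiplicity $n\ge2$. Then $\partial_x\PP$ vanishes there to order at least $n-1$. Now $\partial_x\PP$ is $2hg$ or $2(\zeta h+\eta)g$. If the cofactor of $g$ vanished at $\zeta_0$, then $\zeta_0$ would be independent of $x$. Since $h(\zeta_0)$ is monic in $x$, this can happen only in the mirror case with $\zeta_0=\eta=0$, and then $\PP'(0)\ne0$. So $g$ vanishes to order at least $n-1$, and $\omega$ is regular there.

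Let $e$ be an indeterminate, $\chi=\chi(e)$ and $\nu_e=e^p-e$. Then $U(\nu_e)=0$, and the curve contains the point
\[
Q_e=(\nu_e,\,h(\nu_e))\qquad\text{or}\qquad Q_e=\bigl(\nu_e^2,\ \nu_eh(\nu_e^2)+\eta_e\bigr),\quad \eta_e=\eta/\nu_e .
\]
Since $\eta_e^2=-4U_1(\nu_e^2)$, all these quantities are regular at $e=e_0$ and $e=e_1$, where $\chi=0$.

Without mirrors, let $I(e)=\int_0^{\nu_e}g\,d\nu/\sqrt\PP$, on the branch close to $h$. In the mirror case solve $\PP(\zeta)=X^2\varsigma^2$ for $\zeta=\varsigma^2+\cdots$, and put
\[
I(e)=\int_0^{Y(Q_e)/X}\frac{g(\zeta)\,X\,d\varsigma}{\PP'(\zeta)} .
\]
In both cases $I(e)$ is a power series in $1/X$, $h_{[j]}/X$ $(j\ge1)$ and $g_{[j]}/X$. Its coefficients are universal polynomials over $\mathbb Q$ in $\nu_e,\eta,\eta_e$ and the coefficients of $U$ or $U_1$. For complex values of these constants it converges near the origin and is an integral of $\omega$ ending at $Q_e$. Only its truncations are used in characteristic $p$.

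For indeterminate $e$, the series $I(e)$ is the termwise primitive of \eqref{gen} without constant term, evaluated at $\nu_e$. In the mirror case this is so because $\varsigma=\nu\sqrt{\Delta^2-4U}/X$ is odd in $\nu$ and the integral is odd in $\varsigma$. Lemma \ref{pole} now gives
\[
\sum_kpF_k(e;\chi(e))\,x^{-k-1}\equiv-I(e)
\]
up to order $x^{-Kp}$. By \eqref{nopole} the denominators on the left are powers of $\Pi(e)$. We may therefore put $e=e_0$ and $e=e_1$.

The proof of Lemma \ref{pole} also applies to the polynomials $B_{ik}$. For each $i$ with $r_i>0$, let $\sigma$ run over the roots of $E_i(\sigma,N)=x$. Put $\xi=\sigma^p-\sigma$ and $r_\sigma=r_i$. With primes denoting $\partial_x$, we have $\xi'=-\sigma'$ and
\[
\sum_{j\in\mathbb F_p}\frac1{x-E_i(s+j,N)}=\sum_\sigma\frac{\xi'}{\xi-(s^p-s)} .
\]
Consider the series
\[
\FF=\frac1X\Bigl(I(e_1)-I(e_0)+\sum_\sigma\xi'\log\bigl(1-r_\sigma\mu/\xi\bigr)\Bigr)
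\]
in the variables $y=(1/X,\ h_{[j]}/X,\ g_{[j]}/X,\ 1/\xi,\ \xi'/X)$. These variables are algebraic functions of $x$. They lie in a field $L_p$ of bounded degree over the rational functions of $x$, and have degree $O(p)$ on the corresponding curve. After decreasing $\delta$, they are all $O(x^{-\delta p})$ at a place over $x=\infty$. Multiplying \eqref{trace} by $p$ and reducing, we obtain
\begin{equation}\label{small}
\FF_{<K}(y)=O(x^{-\delta pK})\qquad\text{for every $K$ and all large $p$},
\end{equation}
where $\FF_{<K}$ is the part of $\FF$ of degree less than $K$.

We also need the fact that
\begin{equation}\label{nonzero}
\sum_\sigma\xi'\,\partial_x\log(1-r_\sigma\mu/\xi)\ne0 .
\end{equation}
The coefficient of the leading power $x^{-2-2(p-1)/d}$ is $(\mu/d)\sum r_i\ell_i^{2(p-1)/d}$. Here the sum runs over the $E_i$ of degree $d$, and $\ell_i$ are their leading coefficients. Modulo our maximal ideal this sum equals $\sum r_i\neq0$.

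\subsection{Return to characteristic zero}
Take an ultraproduct over our primes. The ultraproduct of the algebraically closed constant fields of the $L_p$ is isomorphic to $\CC$. The constants in $\FF$ thus become complex numbers. The tuple $y$ becomes a point over the ultraproduct of the $L_p$. Let $V$ be its Zariski closure over $\CC$. It is irreducible, contains the origin, and has dimension $n\ge1$.

\emph{The series $\FF$ vanishes on some analytic branch of $V$ at the origin.} Suppose not, and let $\mathfrak n$ be the maximal ideal of the local ring of $V$ at the origin. The quotient of this ring by $(\FF,\mathfrak n^K)$ then has length $O(K^{n-1})$. The polynomials of degree at most $D$ span a space of functions on $V$ of dimension at least $\mathrm{const}\cdot D^n$. So, with $K/D$ as large as we like, there is a polynomial $G$ of degree at most $D$ that is nonzero on $V$ and lies in $(\FF_{<K},\mathfrak n^K)$. For almost all $p$ in the sense of the ultrafilter, $G(y)$ is a nonzero function of degree $O(Dp)$. By \eqref{small} it vanishes to order at least $\delta pK$ at one place. This is a contradiction.

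\begin{lemma}\label{hodge}
Let $\mathcal X\to B$ be a smooth projective family of connected curves over a smooth connected quasi-projective complex variety. Let $\omega$ be a relative meromorphic form without residues, and let $Q_0,Q_1$ be sections that avoid its poles. Suppose that on some open set
\[
\int_{Q_0}^{Q_1}\omega=\sum c_i\log\phi_i
\]
with rational functions $c_i,\phi_i$ on $B$. Then $\sum c_i\,d\log\phi_i=0$.
\end{lemma}

\begin{proof}
Shrink $B$ so that the $c_i$ are regular and the $\phi_i$ are units. We use two theorems of Deligne \cite[4.1.1 and 4.2.6]{Del}. The monodromy representation on $H=H_1(\mathcal X_b,\mathbb Q)$ is semisimple. Every invariant class in $H^1(\mathcal X_b,\mathbb Q)$ is the restriction of a class on a smooth compactification $\overline{\mathcal X}$. By semisimplicity, the annihilator $H'\subset H$ of the invariant classes is the sum of the nontrivial irreducible submodules.

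Continuation along a loop $\pi$ in $B$ adds a cycle $c(\pi)\in H$ to the path of integration. These cycles span a submodule $H''$. By hypothesis the periods of $\omega$ on $H''$ are single-valued functions on $B$. So they vanish on $H''\cap H'$.

Let $\pi$ be a small loop around a boundary divisor of a smooth compactification of $B$. The path sweeps out a chain, which shows that $c(\pi)$ is homologous in $\mathcal X$ to $\pm(Q_1(\pi)-Q_0(\pi))$. The sections extend over the generic point of the divisor. Hence this cycle bounds in $\overline{\mathcal X}$, and $c(\pi)\in H'$. Its period therefore vanishes, that is, $\sum c_i\ord\phi_i=0$ along every boundary divisor.

Express the $c_i$ in a basis of their $\mathbb Q$-span. The corresponding products of powers of the $\phi_i$ have no zeros or poles, and so are constant.
\end{proof}

Over a generically finite cover of an open subset of $V$, the curves $Y^2=\PP$ have smooth models that form a family as in Lemma \ref{hodge}. If they are reducible, we take the component that contains the path of integration. Suppose that $\omega$ had no residue. Then $\FF=0$ and Lemma \ref{hodge} would give $\sum\xi'\,d\log(1-r_\sigma\mu/\xi)=0$ on $V$. Evaluating this form on the derivation $\partial_x$ contradicts \eqref{nonzero}. Hence, \emph{for infinitely many $p$, the form $\omega$ has a nonzero residue at infinity.}

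\subsection{End of the proof of Proposition \ref{tame}}
Fix such a prime, with $\chi=0$, and put $D=\max(\deg b,\frac12\deg u)$. Without mirrors, $\deg u=\sum v\ge2$. In the mirror case with $D\le0$, the function \eqref{gen} is even near $\nu=\infty$ and has no residue. So $D>0$.

A nonzero residue requires two points at infinity. Hence $Z=\frac12(\Delta+\sqrt{\Delta^2-4U})$ is a Laurent series in $1/\nu$, with coefficients separably algebraic over the rational functions of $x$. Its eigenvector gives a solution $\theta$ of \eqref{ric} that is a Laurent series in $1/z$, with $Z=\prod_{j<p}T^j\theta$. The residue of $\partial_x\log Z\,d\nu$ is, up to sign, that of $\partial_x\log\theta\,dz$. Thus the coefficient of $1/z$ in $\partial_x\log\theta$ is nonzero.

Put $\tilde\theta=u/T^{-1}\theta$. By \eqref{ric}, the larger of the degrees of $\theta$ and $\tilde\theta$ is $D$. Their coefficients of $z^D$ do not depend on $x$. Differentiating \eqref{ric} gives
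\[
\theta\,\partial_x\log\theta-\tilde\theta\,T^{-1}\partial_x\log\theta=1 .
\]
If the two coefficients differ, then $\partial_x\log\theta$ has degree $-D$. So $D=1$ and $\mathsf b^2\ne4\mathsf u$. Moreover $\mathsf u\ne0$, since either $\deg u\ge2$ or $b$ is even. This is (T1).

If the two coefficients agree, write $\theta=-\kappa z^D(1+\alpha/z+\cdots)$ and $u=\kappa^2z^{2D}(1+\upsilon/z+\cdots)$. Here $\partial_x\alpha\ne0$. Then \eqref{ric} reads
\[
x-b=-\kappa z^D\Bigl(2+\frac{\upsilon+D}z+\frac{\alpha^2+c_1\alpha+c_2}{z^2}+\cdots\Bigr),
\]
with $c_1,c_2$ independent of $x$. For $D=1$ this would make $x$ constant, and for $D>2$ it would make $\alpha$ constant. So $D=2$ and (T2) holds. Since these conditions hold for infinitely many $p$, one of them holds in $\kk$. \qed

\section{Difference equation}\label{s5}

Under the hypotheses of Theorem \ref{t1} or \ref{t2}, we now know that $J$ is tame and that all its orbits are transparent or mirrors. We say that $J^0=T+b^0+u^0T^{-1}$ \emph{matches} $J$ if the following hold.
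\begin{itemize}
\item It is tame, with the same $\mathsf b,\mathsf u$, or the same $\kappa$, or the same orders of $u$ at $0$ and $\infty$.
\item Its orbits are as in Lemma \ref{local}(i) or (ii), with the same numbers $v$ and the same reflection.
\end{itemize}
We use common windows for $J$ and $J^0$. A (Laurent) polynomial $\tau\ne0$ is \emph{admissible} if it vanishes to a sufficiently high order on the windows of all orbits that contain a pole of $J$ or $J^0$ or a zero of $uu^0$, and if on each mirror
\begin{equation}\label{adm}
\tau_j\gamma_j^0\equiv\gamma_j\tau_{c-j}\pmod\ve,\qquad j\ge r.
\end{equation}
For $J^0=J$, condition \eqref{adm} holds whenever $\tau^*=\tau$.

Let $\mathcal D=\KK(z)[T^{\pm1}]$. Modulo the left ideal $\mathcal D(J^0-x)$, every operator is congruent to a unique $W_0+W_1T$. An operator that is independent of $x$ has a unique expansion $\sum_i(W_{0i}+W_{1i}T)(J^0)^i$. So it lies in this ideal only if it is zero.

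\begin{lemma}\label{liou}
If $\tau$ is admissible, then $\Phi(J)\tau\in\mathcal D(J^0-x)$ for some nonzero $\Phi\in\KK[y]$. For $J^0=J$ one can take $\Phi=\prod_{|j|\le K}(y-x^{(j)})$ with $K$ large.
\end{lemma}

\begin{proof}
We first show that the coefficients $W_0,W_1$ of $J^k\tau$ have a denominator independent of $k$. Their expansions at the site $i$ of an orbit are $(J^k\tau f)_i$, where $f$ solves $J^0f=xf$ with $(f_i,f_{i+1})=(1,0)$ or $(0,1)$. The formula for the resolvent gives
\begin{equation}\label{green}
\Theta\sum_k(J^k\tau f)_i\,y^{-k-1}=\sum_j\psi_{\min(i,j)}\,\varphi_{\max(i,j)}\,\frac{\tau_jf_j}{h_j},
\end{equation}
where $x$ is replaced by $y$ in $\psi,\varphi,\Theta$. The series $\Theta$ is a unit of $\OO((1/y))$. The factors on the right have poles of order bounded independently of $j$. It therefore suffices to prove that \eqref{green} is integral for $i\le l$ and $i\ge r$. The terms with $j$ in the window are divisible by a high power of $\ve$, and we omit them.

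On a transparent orbit, $\psi_j$ and $\varphi_j/h_j$ are integral outside the window. If $i\ge r$, so is $f_j/h_j$. If $i\le l$, so is $f_j$. In both cases every term of \eqref{green} is integral.

On a mirror, put $\hat g_j=g_j$ for $j\ge r$ and $\hat g_j=\ve^{-1}g_j$ for $j\le l$, for any sequence $g$ other than $h$. For $h$ use $\ve^{-2}$ instead of $\ve^{-1}$. Let $g=\tau f$ if $i\ge r$, and $g=\ve\tau f$ if $i\le l$. By \eqref{mirror} and \eqref{adm}, the sequences $\widehat{\ve\psi}$, $\hat\varphi$ and $\hat g$ are integral. Modulo $\ve$, the $j$-th entry of each is $\gamma_j$ times its $(c-j)$-th entry, for $j\ge r$. Also $\widehat{\ve\psi}\equiv\gamma_r\hat\varphi$. So $\ve$ times the right side of \eqref{green} is integral and congruent to
\[
\gamma_r\,\hat\varphi_i\sum_j\hat\varphi_j\hat g_j/\hat h_j .
\]
Since $\gamma_j^2\equiv-\hat h_j/\hat h_{c-j}$, the terms $j$ and $c-j$ cancel. This proves the claim about the denominator.

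Now let $f$ be either formal solution of $J^0f=xf$ from Section \ref{s2}. Because the operators match, $J$ is triangular on $f\,\KK((w))$. Given $K$, let $\Phi$ be the product of the factors $y-x'$, where $x'$ runs over enough diagonal entries of $J$ to make $\Phi(J)\tau f=O(w^K)f$ for both solutions. By Cramer's rule the coefficients $W_0,W_1$ of $\Phi(J)\tau$ are $O(w^{K-C})$, with $C$ independent of $K$. In case (T0), triangularity at $z=\infty$ also bounds their poles there independently of $K$. For large $K$ these rational functions have more zeros than poles, and so vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Lemma \ref{liou} with $J^0=J$ and a nonconstant admissible $\tau=\lambda$. By \eqref{latt}, $\Phi$ is a polynomial $\sum\Phi_{ik}y^ix^k$ over $\kk$. Hence
\begin{equation}\label{ad}
\sum_{i,k}\Phi_{ik}\,J^i\lambda J^k=0 .
\end{equation}
Specialize the finitely many algebraic functions of $t$ involved at a large $N$. By (F1) and (F2), the coefficients of $J$ are finite at all sites within a bounded distance of $[0,N]$. A path that leaves $[0,N]$ and returns picks up a factor $u_0=0$ or $u_{N+1}=0$. So \eqref{ad} holds for $J_N$ and the diagonal matrix $\lambda=\operatorname{diag}(\lambda_n)$.

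In the eigenbasis $(P_n(x_s))_n$ of $J_N$, it says that an entry of $\lambda$ vanishes unless the two eigenvalues are at most $K$ steps apart on one lattice \eqref{latt}. Group the eigenvalues by lattices, and order each group along its lattice. If a lattice passes through its points twice, use one half of it. This gives \eqref{dual}.

Each group spans a $\lambda$-invariant subspace that contains a vector with nonzero coordinate $P_0=1$. This subspace therefore meets the $\lambda_0$-eigenspace of $\lambda$. The dimension of that eigenspace is bounded in terms of the degree of $\lambda$. Hence the number of groups is bounded.
\end{proof}

\section{Explicit expression in terms of the classical operators}\label{s6}

We prove Theorems \ref{t1} and \ref{t2} by constructing a classical $J^0$ and an admissible $\tau$, and then extracting $W$ from Lemma \ref{liou}.

\subsection{Choice of the classical operator}
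Suppose first that there is no mirror. This does not happen in case (T0), where $\sum v=-\ord_0u-\ord_\infty u\le0$ while the ends have $v\ge1$. So $\sum v=\deg u$ is $2$ or $4$. Take for $J^0$ a Krawtchouk or dual Hahn operator with the same leading coefficients and with $v$ zeros of $u^0$ on each orbit. Then
\begin{equation}\label{ratio}
u/u^0=R/T^{-1}R
\end{equation}
for some $R\in\kk(z)$. By moving one zero of $u^0$ by one step if necessary, we make $\deg R$ even. Admissible polynomials clearly exist.

Suppose now that there is a mirror. By symmetry $v$ is the same on an orbit and on its reflection, and it is even on a fixed orbit. The denominator of \eqref{R} or \eqref{qR} contributes $-2$ to $v$ on each fixed orbit. Each zero of the numerator contributes $1$ on an orbit and $1$ on its reflection. The sum of all $v$ is $2d$ in case (T$d$), $d=1,2$, and is $-2\ord_0u$ in case (T0). So we can match all the numbers $v$ by using $d+2$ zeros, or $4-\ord_0u$ zeros with $P(0)\neq0$.

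On each transparent fixed orbit we place one of these zeros so that it cancels the pole of $A$. That orbit is then transparent for $J^0$. We call the other zeros \emph{free}. Scaling $A$, we obtain \eqref{ratio}. The symmetry of $u$ and $u^0$ makes $RR^*$ constant, and we normalize $RR^*=1$.

On a mirror of $J$, number the sites so that $A$ has its pole at $j=0$. Then $c=0$ (first kind) or $c=1$ (second kind). In the first kind $b^0$ is regular, and $u^0_0,u^0_1$ have opposite residues. In the second kind $b^0_0,b^0_1$ have opposite residues, and $(x-b^0_0)(x-b^0_1)-u^0_1$ is even in $\ve$ and integral. Two steps of the recurrence now verify \eqref{mirror} for $J^0$, with
\begin{equation}\label{gam0}
\gamma^0_j=\operatorname{Res}_{\ve=0}\prod_{i=c-j}^{j-1}(-A_i).
\end{equation}
Thus $J^0$ matches $J$. By Lemma \ref{local} and \eqref{ratio}, $\gamma_j/\gamma_j^0\equiv\pm R_j$, with one sign for each mirror. We make all these signs positive by the following changes, whose effect is read off from \eqref{gam0}.
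\begin{itemize}
\item Replacing $R$ by $-R$ changes all the signs.
\item In case (T0), replacing $(A,R)$ by $(q^{-1/2}A,\,zR)$ changes the sign at $-1$ but not at $1$. Replacing $A$ by $-A$ changes exactly the signs of the second kind.
\item Multiplying $A$ by a function $\phi$ with $\phi^*\,T^{-1}\phi=1$ leaves $u^0$ and the signs of the first kind unchanged. It multiplies a sign of the second kind by the value of $\phi$ at the pole of $A$.
\end{itemize}
In the rational case $\phi=(z+1-a)/(z+a)$, for a free zero $-a$, changes the sign of the second kind. In case (T0), if both orbits of the second kind are mirrors, we change exactly one of their signs. For this take $\phi=\sqrt q\,z$ if $\deg P\le3$. Otherwise take $\phi=(a-qz)/(\sqrt q\,(1-az))$ for a free zero $1/a$.

One more normalization is needed. Let $\pi$ be the linear factor of a free zero, and multiply $A$ by $T\pi/\pi$. This replaces $R$ by $R\pi^*/\pi$ and keeps the signs. In case (T2) we can thus arrange $R(\infty)=1$. In case (T0) with $u(0)\ne0$ we can arrange that $\ord_0R$ is even.

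One of $1+R$ and $z+Rz^*$ is a nonzero solution of $\tau=R\tau^*$. Multiplied by a suitable symmetric (Laurent) polynomial, it becomes admissible. In case (T2) its degree is even.

\subsection{The intertwining operator}
Write $(J^0,x^0)\to(J,x)$ if there is $W\in\mathcal D$, nonzero modulo $\mathcal D(J^0-x^0)$, with $(J-x)W\in\mathcal D(J^0-x^0)$. This is a nonzero homomorphism between the two rank two difference modules over $\KK(z)$.

Let $f$ be a formal solution of $J^0f=x^0f$, and let $x$ be the diagonal entry of $J$ on the leading term of $\tau f$. Let $\Phi$ have minimal degree in Lemma \ref{liou}. Then $\Phi(x)=0$, since otherwise $\Phi(J)\tau f\ne0$. Dividing $\Phi$ by $y-x$ gives $(J^0,x^0)\to(J,x)$. We claim that such a homomorphism exists with $x$ an affine function of $x^0$.

In case (T1), and in case (T0) with $u(0)=0$, this is already so, by Section \ref{s2}.

In case (T2) write $J[\sigma]$ for the module of $J$ at $x=x_*-\kappa\sigma^2$. By \eqref{ratio}, the values of $\alpha_0$ for $J$ and $J^0$ differ by $\frac12\deg R$. So we have found
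\[
J^0[\sigma]\to J[\sigma+j],\qquad j=\deg\tau-\tfrac12\deg R .
\]
The number $j$ is an integer, and it is even in the mirror case. The same construction with $J^0=J$ gives $J[\sigma]\to J[\sigma+i]$ for all large $i$, with $i$ even in the mirror case.

These maps are isomorphisms, because $J[\sigma]$ is irreducible. Indeed, otherwise \eqref{ric} has a solution $\theta\in\KK(z)$. On an orbit that is not defined over $\kk$ the transfer matrices are invertible, so $\theta$ has total order zero there. Hence
\begin{equation}\label{hyper}
\theta=c_0\,\theta_0\,TG/G,\qquad c_0\in\KK,\quad \theta_0\in\kk(z),\quad G\in\KK(z).
\end{equation}
The exponent $\alpha=\alpha_0\pm\sigma$ of $\theta$ would then lie in $\kk$, which is false. Therefore $J^0[\sigma]\to J[\sigma]$, as claimed.

In case (T0) with $u(0)\neq0$, write $J[\rho]$ for the module at $x=\rho+b(0)+u(0)/\rho$. We have found $J^0[\rho]\to J[q^j\rho]$ with $j=\ord_0\tau$. If $J[\rho]$ is irreducible, then $J[\rho]\cong J[q\rho]$ as above. If it is reducible, then \eqref{hyper} holds with $c_0\in\kk\rho^{\pm1}$. Exchanging $\rho$ and $u(0)/\rho$ gives a second, nonisomorphic module of rank one, and $J[\rho]$ is the direct sum of the two. Each summand is unchanged under $\rho\mapsto q\rho$, by multiplication with $z^{\pm1}$. So again $J[\rho]\cong J[q\rho]$. We may therefore take $j=\frac12\ord_0R$. Then $u(0)=q^{2j}u^0(0)$, and $x$ is affine in $x^0$. This proves the claim.

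Write $x=\alpha x^0+\beta$. The condition on $W=W_0+W_1T$ is linear and defined over $\kk(x^0)$. So we may take $W_0,W_1\in\kk(x^0,z)$. They have no pole at a point that depends on $x^0$: the transfer matrices are invertible along the orbit of such a point, and the pole would spread over the whole orbit. After multiplication by a polynomial in $x^0$ we thus have $W_0,W_1\in\kk(z)[x^0]$. Replacing $x^0$ by $J^0$, placed on the right, gives \eqref{darb}. Theorems \ref{t1} and \ref{t2} are proved. \qed

\section{Polynomials of dual $-1$ Hahn type}\label{s7}

After a shift of the argument, the dual $-1$ Hahn polynomials satisfy a relation of the form \cite[Section 4]{TVZ}
\[
R_{n+1}(y)+(-1)^n\varkappa\,R_n(y)+v_nR_{n-1}(y)=yR_n(y),
\]
where $v_{2n}=C(n,N)$ and $v_{2n+1}=A(n,N)$ are quadratic in $n$.

Let $A$ and $C$ now be arbitrary rational functions, regular as in (F1), with $C(0,N)=0$. Let $\mathcal J$ be the Jacobi matrix of this relation. Its size is $2N+1$ if $A(N,N)=0$, and $2N+2$ if $C(N+1,N)=0$. The matrix $\mathcal J^2-\varkappa^2$ preserves the parity of the sites. On the even sites it is the matrix $J_N$ with $b=A+C$ and $u=C\cdot T^{-1}A$.

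Suppose that $J_N$ satisfies (F2) and that its eigenvalues $y^2-\varkappa^2$ are in closed form. By Theorem \ref{t1}, $J$ is a Darboux transform of one of the four classical operators. The dual Hahn operator itself gives the dual $-1$ Hahn polynomials \cite{TVZ}, and the Racah operator gives the complementary Bannai--Ito polynomials \cite{GVZ}.

Relation \eqref{ad} holds for $\mathcal J^2-\varkappa^2$ and the matrix $\operatorname{diag}(\lambda_0,0,\lambda_1,0,\dots)$. Suitably ordered, the eigenvectors of $\mathcal J$ thus satisfy a difference equation of bounded order. For rational recurrences of this shape, a duality of higher order is therefore forced by the closed form of the grid.

\begin{thebibliography}{99}

\bibitem{ABH} S.~A.~Abramov, M.~A.~Barkatou and M.~van Hoeij, {\it Apparent singularities of linear difference equations with polynomial coefficients}, Appl. Algebra Engrg. Comm. Comput. {\bf 17} (2006), 117--133.

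\bibitem{Ask} R.~Askey, {\it Evaluation of Sylvester type determinants using orthogonal polynomials}, in: Advances in Analysis, World Scientific, 2005, 1--16.

\bibitem{BI} E.~Bannai and T.~Ito, {\it Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{Bos} J.-B.~Bost, {\it Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES {\bf 93} (2001), 161--221.

\bibitem{CS} K.~Castillo and B.~Shapiro, {\it The solution of the Bochner--Krall problem}, arXiv:2611.11742.

\bibitem{Del} P.~Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, {\it Differential equations in the spectral parameter}, Comm. Math. Phys. {\bf 103} (1986), 177--240.

\bibitem{DI} A.~J.~Dur\'an and M.~D.~de la Iglesia, {\it Constructing bispectral orthogonal polynomials from the classical discrete families of Charlier, Meixner and Krawtchouk}, arXiv:1307.1326.

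\bibitem{DT} A.~Dyachenko and M.~Tyaglov, {\it Linear differential operators with polynomial coefficients generating generalised Sylvester--Kac matrices}, arXiv:2104.01216.

\bibitem{GVZ} V.~X.~Genest, L.~Vinet and A.~Zhedanov, {\it Bispectrality of the complementary Bannai--Ito polynomials}, SIGMA {\bf 9} (2013), 018.

\bibitem{GY} F.~A.~Gr\"unbaum and M.~Yakimov, {\it Discrete bispectral Darboux transformations from Jacobi operators}, arXiv:math/0012191.

\bibitem{HI} L.~Haine and P.~Iliev, {\it Askey--Wilson type functions, with bound states}, arXiv:math/0203136.

\bibitem{Hol} O.~Holtz, {\it Evaluation of Sylvester type determinants using block-triangularization}, arXiv:math/0506213.

\bibitem{KLS} R.~Koekoek, P.~Lesky and R.~Swarttouw, {\it Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.

\bibitem{Leo} D.~Leonard, {\it Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. {\bf 13} (1982), 656--663.

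\bibitem{Man} Yu.~I.~Manin, {\it Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 27} (1963), 1395--1440.

\bibitem{Obl} A.~A.~Oblomkov, {\it Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. and Math. Phys. {\bf 121} (1999), 1574--1584.

\bibitem{OV} R.~Oste and J.~Van der Jeugt, {\it Doubling (dual) Hahn polynomials: classification and applications}, arXiv:1507.01821.

\bibitem{Rai} E.~M.~Rains, {\it The (noncommutative) geometry of difference equations}, arXiv:2504.16187.

\bibitem{Sch} W.~M.~Schmidt, {\it On continued fractions and diophantine approximation in power series fields}, Acta Arith. {\bf 95} (2000), 139--166.

\bibitem{TT} O.~Taussky and J.~Todd, {\it Another look at a matrix of Mark Kac}, Linear Algebra Appl. {\bf 150} (1991), 341--360.

\bibitem{Ter} P.~Terwilliger, {\it Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. {\bf 330} (2001), 149--203.

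\bibitem{TVZ} S.~Tsujimoto, L.~Vinet and A.~Zhedanov, {\it Dual $-1$ Hahn polynomials: ``classical'' polynomials beyond the Leonard duality}, Proc. Amer. Math. Soc. {\bf 141} (2013), 959--970.

\bibitem{VZ} L.~Vinet and A.~Zhedanov, {\it Para-Krawtchouk polynomials on a bi-lattice and a quantum spin chain with perfect state transfer}, J. Phys. A {\bf 45} (2012), 265304.

\bibitem{ZH} Y.~Zhou and M.~van Hoeij, {\it Desingularization and $p$-curvature of recurrence operators}, arXiv:2202.08931.

\end{thebibliography}

\end{document}
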